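# The fundamental theorem for the Gentzen-style translation of System T, by erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's fundamental theorem relates every term of Gödel's System T to its Gentzen-style monadic translation. We prove it without any relational analysis of the translation. Its two hypotheses say exactly that the nucleus is related to the identity nucleus, and with the identity nucleus the translation does nothing. The same argument proves Xu's theorems for sums and lists and for the Kuroda-style translation, and gives the corresponding theorem for the Kolmogorov-style translation. We also give a short direct proof of his sequential continuity theorem, at all finite types and without function extensionality.

## 1. Known results and what is new

Xu [12, 13] defines a translation $t\mapsto t^J$ of System T into itself, parametrized by a *nucleus* $(J\iota,\eta,\kappa)$. His main theorem is the fundamental theorem of logical relations [13, Theorem 3.5], stated as Theorem 1 below. He uses it to verify extracted majorants, moduli of continuity, dialogue trees and bar recursors. Precursors are due to Escardó [1], Oliva and Steila [5] and Kawai [4]. Powell [6] treats a call-by-value translation.

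The simplest proof I know is Xu's, and Kawai's argument [4, §4.1] has the same shape. It checks the relation along the definition of the translation:

1. An induction on types shows that the higher-type Kleisli extensions $\mathsf{KE}_\rho$ preserve the relation.
2. Using the hypotheses, this lemma and an induction on numbers, zero, successor and the recursor are each related to their translations.
3. An induction on terms finishes the proof.

This work is extended to sums and lists in [13, Lemma 5.5, Theorem 5.6]. It is done afresh for the Kuroda-style translation in [13, Theorem 6.3].

**The new proof.** Xu [12] views his theorem as an instance of the basic lemma of logical relations [9], with the constants of T as the constants to be checked. I apply that lemma to the *translated* term instead, treating $J\iota$ as an abstract type. The only nonstandard constants are then $\eta$ and $\kappa$, and the conditions to be checked for them are literally the hypotheses of the theorem. Steps 1 and 2 give way to a short $\beta\eta$-calculation in which no relation appears. The basic lemma, which does not mention the translation, is proved in full below.

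This gives:

- a proof of Theorem 1 for all nuclei, all base relations and all open terms (§3);
- Xu's two other fundamental theorems, with no new relational argument about their translations, and a fundamental theorem for the Kolmogorov-style translation, for which [13] gives none (§4).

Separately, §5 proves Xu's type-3 sequential continuity theorem [13, Corollary 4.20] directly. It removes his function extensionality hypothesis and covers all finite types.

**Credit.** Lemma 2 is the simply typed case of Reynolds's abstraction theorem [7], used in the manner of Wadler [11]. Relating an arbitrary monad to the identity monad is a device of Voigtländer [10]. Filinski [2] and Katsumata [3] relate two monadic interpretations of one language. My contribution is the observation that Xu's theorems, with their exact hypotheses and without monad laws, reduce to this principle.

**Metatheory.** The proofs can be read in ordinary set theory. They also hold in intensional Martin-Löf type theory with judgmental $\eta$-rules for functions and pairs, as in Agda, the system in which [13] is formalized. They use no function extensionality, choice or excluded middle.

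## 2. The theorem

The types of T are built from $\iota$ by $\to$ and $\times$. Terms are built by abstraction and application from variables and the constants $\mathsf{Pair}$, $\mathsf{Pr}_1$, $\mathsf{Pr}_2$, $\mathsf{Zero}$, $\mathsf{Suc}$ and
$$\mathsf{Rec}_\sigma:\sigma\to(\iota\to\sigma\to\sigma)\to\iota\to\sigma .$$
We write $[\![t]\!]_\gamma$ for the standard interpretation under an assignment $\gamma$. Thus $[\![\iota]\!]=\mathbb N$, function spaces are full, and $\mathsf{Rec}$ denotes the function given by
$$\mathrm{rec}\,a\,f\,0=a,\qquad \mathrm{rec}\,a\,f\,(n+1)=f\,n\,(\mathrm{rec}\,a\,f\,n).$$
We write $\mathrm{id}$ for $\lambda x.x$ at any type, and $\circ$ for the composition combinator.

A *nucleus* consists of a type $J\iota$ of T and terms
$$\eta:\iota\to J\iota,\qquad \kappa:(\iota\to J\iota)\to J\iota\to J\iota .$$
No equations are assumed. As in [13], there is an instance of $\eta$ and $\kappa$ for each context, and each occurrence means the instance for its own context.

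The type $\rho^J$ is $\rho$ with $\iota$ replaced by $J\iota$. The term $t^J$ is obtained by making this replacement in all type annotations and replacing three constants:
$$\mathsf{Zero}^J=\eta\,\mathsf{Zero},\qquad \mathsf{Suc}^J=\kappa(\eta\circ\mathsf{Suc}),\qquad
(\mathsf{Rec}_\sigma)^J=\lambda x f.\ \mathsf{KE}_\sigma(\mathsf{Rec}_{\sigma^J}\,x\,(f\circ\eta)).$$
Here $\mathsf{KE}_\rho:(\iota\to\rho^J)\to J\iota\to\rho^J$ is defined by
$$\begin{aligned}
\mathsf{KE}_\iota&=\kappa,\\
\mathsf{KE}_{\sigma\to\tau}&=\lambda g\,a\,x.\ \mathsf{KE}_\tau(\lambda n.\,g\,n\,x)\,a,\\
\mathsf{KE}_{\sigma\times\tau}&=\lambda g\,a.\ \mathsf{Pair}\,(\mathsf{KE}_\sigma(\mathsf{Pr}_1\circ g)\,a)\,(\mathsf{KE}_\tau(\mathsf{Pr}_2\circ g)\,a).
\end{aligned}$$

Any relation $R_\iota$ between $\mathbb N$ and $[\![J\iota]\!]$ extends to relations $R_\rho$ between $[\![\rho]\!]$ and $[\![\rho^J]\!]$ by the *logical clauses*:

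- two functions are related if they send related arguments to related values;
- two pairs are related if their components are.

Assignments are related if they are related at every variable.

**Theorem 1 (Xu).** *Suppose that, in every context and under every assignment, the following hold for all $n,f,g$:*
$$n\;R_\iota\;[\![\eta]\!]\,n,\qquad\qquad
(\forall m.\ f\,m\;R_\iota\;g\,m)\ \Rightarrow\ f\;R_{\iota\to\iota}\;[\![\kappa]\!]\,g. \tag{$\dagger$}$$
*Then $[\![t]\!]_\gamma\;R_\rho\;[\![t^J]\!]_\delta$ for every term $t:\rho$ and all related assignments $\gamma,\delta$.*

## 3. The proof

### The abstraction lemma

Extend T by new base types, called *atoms*, and new typed constants, called *symbols*. The old constants are available at all the new types, but recursion is still over $\iota$. Call a term of this extension a *template*.

A *filling* replaces each atom by a type of T and each symbol by a T-term of the resulting type. That term may depend on the context of the occurrence.

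Fix two fillings, written $u\mapsto u_0$ and $u\mapsto u_1$. For each atom $p$, fix a relation $\sim_p$ between $[\![p_0]\!]$ and $[\![p_1]\!]$. Let $\sim_\iota$ be **equality**, and extend $\sim$ by the logical clauses. Call a template $u$ *good* if $[\![u_0]\!]_\gamma\sim[\![u_1]\!]_\delta$ whenever $\gamma\sim\delta$.

**Lemma 2.** *If every symbol is good in every context, then every template is good.*

*Proof.* Induct on the template. Variables are good because $\gamma\sim\delta$. Application, pairing and the projections are covered by the logical clauses. For $\lambda x.u$ and $a\sim b$, apply the induction hypothesis to $\gamma[x\mapsto a]\sim\delta[x\mapsto b]$.

Since $\sim_\iota$ is equality, $\mathsf{Zero}$ and $\mathsf{Suc}$ are good. For the same reason, $\mathsf{Rec}$ is good provided that $a\sim b$ and $f\sim g$ imply $\mathrm{rec}\,a\,f\,n\sim\mathrm{rec}\,b\,g\,n$ for all $n$. At $0$ this is $a\sim b$, and $f\,n\sim g\,n$ carries it from $n$ to $n+1$. ∎

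Write $s\approx s'$ if the T-terms $s,s'$ denote the same function of the assignment. This is a congruence.

### Proof of Theorem 1

Take one atom $j$ and two symbols
$$e:\iota\to j,\qquad k:(\iota\to j)\to j\to j .$$
The clauses of §2 use only the types of $\eta$ and $\kappa$. Reading them with $(j,e,k)$ in place of $(J\iota,\eta,\kappa)$ therefore gives a template $t^*:\rho^*$. Fill it in two ways:

| | $j$ | $e$ | $k$ |
|---|---|---|---|
| filling 0 (erasure) | $\iota$ | $\mathrm{id}$ | $\mathrm{id}$ |
| filling 1 | $J\iota$ | $\eta$ | $\kappa$ |

By construction, $\rho^*_0=\rho$, $\rho^*_1=\rho^J$ and $t^*_1=t^J$. Let $\sim_j$ be $R_\iota$. As $\rho^*$ is built from $j$ alone, $\sim_{\rho^*}$ is $R_\rho$.

*The hypotheses say that the symbols are good.* The statement $f\sim_{\iota\to j}g$ means $\forall m.\ f\,m\;R_\iota\;g\,m$. So the two conditions in $(\dagger)$ read
$$\mathrm{id}\sim[\![\eta]\!]\qquad\text{and}\qquad \mathrm{id}\sim[\![\kappa]\!].$$
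Lemma 2 now gives $[\![t^*_0]\!]_\gamma\;R_\rho\;[\![t^J]\!]_\delta$.

*Erasure returns $t$.* Every $\mathsf{KE}_\rho$ erases to the identity. This is so at $\iota$, and inductively the other two clauses become
$$\lambda g\,a\,x.\ g\,a\,x\approx\mathrm{id},\qquad
\lambda g\,a.\ \mathsf{Pair}\,(\mathsf{Pr}_1(g\,a))\,(\mathsf{Pr}_2(g\,a))\approx\mathrm{id}.$$
Hence the three translated constants erase to
$$\mathsf{Zero},\qquad \mathrm{id}\circ\mathsf{Suc}\approx\mathsf{Suc},\qquad
\lambda x f.\ \mathsf{Rec}\,x\,(f\circ\mathrm{id})\approx\mathsf{Rec}.$$
The translation changes nothing else, so $t^*_0\approx t$. ∎

**Why function extensionality is not needed.** As a function of the assignment, $[\![\lambda x.s]\!]$ is the image of $[\![s]\!]$ under the fixed map $h\mapsto\lambda\gamma\,a.\ h(\gamma[x\mapsto a])$. Application is similar. So $\approx$ is a congruence simply because functions preserve equality. Once subterms have been replaced using this congruence, each remaining $\beta\eta$-identity, here and in §4, holds judgmentally after interpretation.

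**Comparing nuclei.** Filling 0 may instead be any second nucleus. Lemma 2 then says that related nuclei give related translations. This supplies a comparison theorem of the kind suggested in [13, §7].

## 4. The other translations

A *generalized nucleus* assigns to each type $\sigma$ a type $J\sigma$, with terms
$$\eta:\sigma\to J\sigma,\qquad \kappa:(\sigma\to J\tau)\to J\sigma\to J\tau$$
in each context. Xu defines three further translations from these data.

One of them is for T with sums and finite lists. Its additional constants are $\mathsf{Inj}_1$, $\mathsf{Inj}_2$, $\mathsf{Case}$, $\mathsf{Nil}$, $\mathsf{Cons}$ and the list recursor $\mathsf{LRec}$, with their standard meanings. Relate two elements of a sum if they have the same tag and related contents. Relate two lists if both are empty, or if they have related heads and related tails.

Lemma 2 still holds in this language. The constructors are good by definition, $\mathsf{Case}$ is good by cases on the common tag, and $\mathsf{LRec}$ is good by induction on the related lists.

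### A common statement

Each translation singles out a class $\mathcal D$ of source types. It has an atom $j_D$ and a template type $D^\circ$ for each $D\in\mathcal D$, with $\iota^\circ=\iota$.

- **Gentzen, with sums and lists.** The class $\mathcal D$ consists of $\iota$, the sum types and the list types. Put $D^*=j_D$, and let $*$ commute with $\to$ and $\times$. Put $(\sigma+\tau)^\circ=\sigma^*+\tau^*$ and $(\mathsf{List}\,\sigma)^\circ=\mathsf{List}\,\sigma^*$. Variables and terms of type $\rho$ receive type $\rho^*$.
- **Kuroda.** The class $\mathcal D$ consists of all types of §2. Put $(\sigma\times\tau)^\circ=\sigma^\circ\times\tau^\circ$ and $(\sigma\to\tau)^\circ=\sigma^\circ\to j_\tau$. Variables of type $\rho$ receive type $\rho^\circ$, and terms receive type $j_\rho$.
- **Kolmogorov.** The class $\mathcal D$ consists of all types of §2. Put $(\sigma\times\tau)^\circ=j_\sigma\times j_\tau$ and $(\sigma\to\tau)^\circ=j_\sigma\to j_\tau$. Variables and terms of type $\rho$ receive type $j_\rho$.

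In each case the symbols are
$$e_D:D^\circ\to j_D,\qquad k_{D,E}:(D^\circ\to j_E)\to j_D\to j_E\qquad(D,E\in\mathcal D).$$

Filling 0 sends $j_D$ to $D$. It then also sends $D^\circ$ to $D$, so we may fill all symbols with identities. Filling 1 sends $j_D$ to $J(D^\circ_1)$, by recursion on $D$, and sends the symbols to $\eta$ and $\kappa$.

Choose any relations $C_D$ between $[\![D]\!]$ and $[\![J(D^\circ_1)]\!]$. Let $\sim_{j_D}$ be $C_D$, and write $V_D$ for $\sim_{D^\circ}$.

**Theorem 3.** *Consider any of the three translations. Suppose that, for all $D,E\in\mathcal D$, in every context and under every assignment,*
$$\begin{gathered}
x\,V_D\,a\ \Rightarrow\ x\;C_D\;[\![\eta]\!]\,a,\\
(\forall x,a.\ x\,V_D\,a\Rightarrow f\,x\;C_E\;g\,a)\ \Rightarrow\
(\forall x,w.\ x\,C_D\,w\Rightarrow f\,x\;C_E\;[\![\kappa]\!]\,g\,w).
\end{gathered}$$
*Then every term and its translation have $\sim$-related interpretations under $\sim$-related assignments.*

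In the first case, $C_D$ and $V_D$ are Xu's $\mathrm R_D$ and $\mathrm S_D$, and this is [13, Theorem 5.6]. In the second they are his computation and value relations, and this is [13, Theorem 6.3].

*Proof.* The hypotheses say that the symbols are good. By Lemma 2, it remains to write Xu's clauses with $e,k$ in place of $\eta,\kappa$ and to check that $t^*_0\approx t$.

*Gentzen.* The term $\mathsf{KE}_{D,\rho}:(D^\circ\to\rho^*)\to j_D\to\rho^*$ is $k_{D,\rho}$ when $\rho\in\mathcal D$. Its function and product clauses are those of §2, so it erases to the identity as before. The old term clauses are unchanged, and the new ones are
$$\begin{gathered}
\mathsf{Inj}_i^*=e\circ\mathsf{Inj}_i,\qquad
\mathsf{Case}^*=\lambda f g.\ \mathsf{KE}(\mathsf{Case}\,f\,g),\qquad
\mathsf{Nil}^*=e\,\mathsf{Nil},\\
\mathsf{Cons}^*=\lambda a.\ k(e\circ\mathsf{Cons}\,a),\qquad
\mathsf{LRec}^*=\lambda b\,h.\ \mathsf{KE}(\mathsf{LRec}\,b\,(\lambda a\,l.\ h\,a\,(e\,l))).
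\end{gathered}$$
With $e$, $k$ and $\mathsf{KE}$ replaced by identities, each right side $\beta\eta$-reduces to the source constant.

*Kuroda.* Let $\bullet$ be the combinator $\lambda f a.\ k(\lambda g.\,k\,g\,a)\,f$, written infix, and put
$$\mathsf{Rec}^\bullet=\lambda a f.\ \mathsf{Rec}\,(e\,a)\,(\lambda n\,r.\ (f\,n)\bullet r).$$
The clauses are
$$\begin{gathered}
x^*=e\,x,\qquad(\lambda x.t)^*=e(\lambda x.t^*),\qquad(t\,u)^*=t^*\bullet u^*,\\
\mathsf{Zero}^*=e\,\mathsf{Zero},\qquad \mathsf{Suc}^*=e(e\circ\mathsf{Suc}),\qquad \mathsf{Pr}_i^*=e(e\circ\mathsf{Pr}_i),\\
\mathsf{Pair}^*=e(\lambda a.\,e(\lambda b.\,e(\mathsf{Pair}\,a\,b))),\qquad
\mathsf{Rec}^*=e(\lambda a.\,e(\lambda f.\,e(\mathsf{Rec}^\bullet a\,f))).
\end{gathered}$$
The combinator $\bullet$ erases to application, so $\mathsf{Rec}^\bullet$ erases to $\mathsf{Rec}$. Every clause therefore erases to the term former that it translates.

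*Kolmogorov.* Let $\diamond$ be $\lambda f a.\ k(\lambda g.\,g\,a)\,f$, and put
$$\mathsf{Rec}^\diamond=\lambda a f.\ \mathsf{Rec}\,(e\,a)\,(\lambda n\,r.\ f(e\,n)\diamond r).$$
The clauses for abstraction, $\mathsf{Zero}$ and $\mathsf{Pair}$ read as for Kuroda. The others are
$$\begin{gathered}
x^*=x,\qquad(t\,u)^*=t^*\diamond u^*,\qquad \mathsf{Pr}_i^*=e(k\,\mathsf{Pr}_i),\qquad
\mathsf{Suc}^*=e(k(\lambda n.\,e(\mathsf{Suc}\,n))),\\
\mathsf{Rec}^*=e(k(\lambda a.\,e(k(\lambda f.\,e(k(\mathsf{Rec}^\diamond a\,f)))))).
\end{gathered}$$
Again $\diamond$ erases to application and $\mathsf{Rec}^\diamond$ to $\mathsf{Rec}$, so every clause erases to the term former that it translates. ∎

## 5. Sequential continuity without a translation

We use Xu's definitions, where "eventually" means for all sufficiently large $i$.

- Functions $\alpha_i:\mathbb N\to\mathbb N$ *converge pointwise* to $\alpha$ if, for each $n$, eventually $\alpha_i(n)=\alpha(n)$.
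- Type-2 functionals $f_i$ *converge continuously* to $f$ if eventually $f_i(\alpha_i)=f(\alpha)$ whenever the $\alpha_i$ converge pointwise to $\alpha$. The $f_i$ are not assumed continuous.
- A type-3 functional $H$ is *sequentially continuous* if eventually $H(f_i)=H(f)$ whenever the $f_i$ converge continuously to $f$.

Xu proves, under function extensionality, that T-definable type-3 functionals are sequentially continuous. His proof [13, §4.2] uses Theorem 1, a lifting nucleus, higher-type generic elements, a representation theorem and a second logical predicate.

None of these is needed. We take the usual convergence of limit spaces, as in Scarpellini's model [8], and use it as a relation on the *full* type structure. Define $a_i\rightsquigarrow a$ by recursion on the type:

- at $\iota$, it means that eventually $a_i=a$;
- at $\sigma\to\tau$, it means that $a_i\,x_i\rightsquigarrow a\,x$ whenever $x_i\rightsquigarrow x$;
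- at $\sigma\times\tau$, it means convergence in both components.

**Theorem 4.** *Let $t$ be any term of T. If $\gamma_i(x)\rightsquigarrow\gamma(x)$ for every variable $x$ in its context, then $[\![t]\!]_{\gamma_i}\rightsquigarrow[\![t]\!]_\gamma$. In particular, every T-definable type-3 functional is sequentially continuous.*

*Proof.* Convergence depends only on tails: if $a_i\rightsquigarrow a$ and eventually $b_i=a_i$, then $b_i\rightsquigarrow a$. This is clear at $\iota$. It follows at other types by induction, because application and projection preserve eventual equality.

Now induct on $t$. Variables, application, the product constants, $\mathsf{Zero}$ and $\mathsf{Suc}$ are immediate from the definition. For $\lambda x.u$ and $a_i\rightsquigarrow a$, apply the induction hypothesis to $\gamma_i[x\mapsto a_i]$ and $\gamma[x\mapsto a]$.

For $\mathsf{Rec}$, let $a_i\rightsquigarrow a$, $f_i\rightsquigarrow f$ and $n_i\rightsquigarrow n$. For each fixed $m$ we have $f_i\,m\rightsquigarrow f\,m$, so induction on $m$ gives
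$$\mathrm{rec}\,a_i\,f_i\,m\rightsquigarrow\mathrm{rec}\,a\,f\,m .$$
Take $m=n$. Since eventually $n_i=n$, the tail property gives $\mathrm{rec}\,a_i\,f_i\,n_i\rightsquigarrow\mathrm{rec}\,a\,f\,n$. This proves the first assertion.

At type 1, $\rightsquigarrow$ is pointwise convergence. One direction follows by taking constant arguments. For the other, if eventually $n_i=n$, then eventually $\alpha_i(n_i)=\alpha_i(n)=\alpha(n)$.

Hence $\rightsquigarrow$ at type 2 is continuous convergence. For a closed term of type 3 with value $H$, the first assertion says that the constant sequence $H$ converges to $H$. This is exactly sequential continuity. ∎

## 6. What has been simplified

The table counts the arguments about relations used for Xu's three fundamental theorems.

| Relational arguments | In [13] | Here |
|---|---|---|
| Inductions on terms | three, one for each translation | one, independent of the translation |
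| Preservation lemmas for $\mathsf{KE}$ | two | none |
| Preservation of monadic application | one | none |
| Inductions for recursors | three, each involving the nucleus | two, for plain $\mathsf{Rec}$ and $\mathsf{LRec}$ |

Each translation still needs its erasure check. Formally this is a structural induction, but it involves no relation and no hypothesis on the nucleus: one deletes $e$ and $k$ and recognizes the source term. It is the only step that uses the $\eta$-rules of the metatheory.

Xu's proof of Theorem 1 is already short, so for that theorem alone the gain lies more in the kind of reasoning required than in length. Across the three theorems, it also removes the repeated proofs.
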